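# Failure of the Liouville property under small localized perturbations of the viscosity in the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is conjectured that bounded mild ancient solutions of the three-dimensional Navier–Stokes equations are constant. We show that this statement becomes false, already for steady flows, after an arbitrarily small perturbation of the viscosity tensor. The perturbation is smooth and symmetric, and it decays faster than any power of the distance from a line. The corresponding steady Stokes system retains the Liouville property, so the effect is nonlinear. The conjecture for the unperturbed equations is not settled here.

**Mathematics subject classification:** 35Q30, 35B53, 76D05.

## 1. Introduction

This paper concerns the rigidity step in the blow-up approach to the Navier–Stokes equations
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0. \tag{1.1}$$
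In that approach, one rescales a solution near a hypothetical singularity and tries to show that the limiting ancient solution is trivial.

Following [3], Seregin and Zajączkowski [16] carried this out for axially symmetric flows with bounded weighted energy $\int|u|^2|x'|^{-1}dx$, where $x'=(x_1,x_2)$. Koch, Nadirashvili, Seregin and Šverák [10] then proved Liouville theorems for bounded ancient solutions in the plane, in the axially symmetric case without swirl, and in the axially symmetric case with $|u|\le c/|x'|$. The general conjecture, see [10] and [15], is that *every bounded mild ancient solution of (1.1) in $\mathbb R^3$ is constant*. It would exclude blow-up at the Type I rate without any symmetry assumption.

The conjecture is open even for steady solutions. Partial results for flows periodic in $x_3$ are due to Lei, Ren and Zhang [11] and to Bang, Gui, Wang and Xie [1].

We prove that the conjectured property is unstable. Let $\mathbb S$ be the space of symmetric trace-free $3\times3$ matrices, with scalar product $a:b$, and let $e(u)=\frac12(\nabla u+\nabla u^T)$. Consider
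$$\partial_tu+u\cdot\nabla u-\operatorname{div}\big(2(I+B)e(u)\big)+\nabla p=0,\qquad \operatorname{div}u=0. \tag{1.2}$$

**Definition 1.1.** A field $B=B(x')$ of symmetric linear maps of $\mathbb S$ is a *localized $\varepsilon$-perturbation* if its entries belong to the Schwartz class $\mathcal S(\mathbb R^2)$ and $\sup\|B\|<\varepsilon$.

For $B=0$, (1.2) is (1.1). For $\varepsilon<1$, the system is uniformly dissipative and conserves momentum, and constant vectors solve it. Definition 1.1 is invariant under the Navier–Stokes scaling.

**Theorem 1.2.** *For every $\varepsilon>0$, there are a localized $\varepsilon$-perturbation $B$ and a smooth steady solution $u,p$ of (1.2) in $\mathbb R^3$ such that $u$, $p$ and all their derivatives are bounded,*
$$|u_1|+|u_2|\le c(1+|x'|)^{-1/3},$$
*and, for every $x_1,x_3$,*
$$u(x)\to(0,0,\pm1)\qquad\text{as }x_2\to\pm\infty.$$

The pressure is bounded, so this is not a parasitic solution driven by a pressure gradient at infinity. By Lemma 2.1, no such solution exists for small $\varepsilon$ if the convective term is dropped. Thus no argument that tolerates small changes in the viscous stress can prove the Liouville conjecture, even if those changes are smooth and vanish to infinite order as $|x'|\to\infty$.

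Theorem 1.2 falls short of a counterexample for (1.1). Its solution does not depend on $x_3$, and for $B=0$ such bounded steady solutions are constant by the planar theorem of [10]. The solution is not axially symmetric, and the theorem does not decide the regularity of axially symmetric flows.

The flow consists of two opposite plane jets, which entrain fluid from $x_2=\pm\infty$. The entrainment is strong enough to keep two different values of $u_3$ from mixing before they reach the jets. The resulting shear can be multiplied by any constant. If that constant is large, a small $B$ converts the shear into the stress needed to drive the jets.

The jet profile is that of Schlichting [13] and Bickley [2]. Its use for the planar far field and the conformal variable $(x_1+ix_2)^{1/3}$ come from Guillod and Wittwer [6], [7]. Seregin, Silvestre, Šverák and Zlatoš [14] showed that supercritical divergence-free drifts can admit nonconstant bounded scalar solutions. Here such a drift is required to satisfy the Navier–Stokes equations to infinite order at infinity, and the scalar is used to sustain it.

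The letter $c$ denotes positive constants whose values may change. Section 2 contains three linear lemmas. The jets are constructed in Section 3 and the third velocity component in Section 4. Section 5 completes the proof.

## 2. Preliminaries

The first lemma serves only for comparison with Theorem 1.2.

**Lemma 2.1.** *There is an absolute $\varepsilon_0>0$ with the following property. If $B$ is measurable and $\|B\|\le\varepsilon_0$, then every bounded solution $u\in W^1_{2,loc}(\mathbb R^3)$ of*
$$-\operatorname{div}\big(2(I+B)e(u)\big)+\nabla p=0,\qquad\operatorname{div}u=0$$
*is constant.*

**Proof.** Put $D(R)=\int_{|x|<R}|\nabla u|^2dx$. Compare $u$ with the solution of the usual Stokes system having the same values on $|x|=R$. The energy estimate for the difference and the interior estimate for the Stokes system give
$$D(\kappa R)\le c(\kappa^3+\varepsilon_0^2)D(R)\le\kappa^2D(R),$$
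if first $\kappa$ and then $\varepsilon_0$ are chosen small. The Caccioppoli inequality for systems of Stokes type [4] gives $D(R)\le cR\sup|u|^2$. Hence $D(R)\le\kappa^{2j}D(\kappa^{-j}R)\to0$ as $j\to\infty$. ∎

From now on,
$$f(\eta)=2\tanh\eta.$$
This function satisfies
$$f''+ff'=0,\qquad f''''+ff'''+3f'f''=0. \tag{2.1}$$
Let $\mathcal E$ consist of the smooth functions $g(\eta,\tau)$ that are polynomials in $\tau$ and whose coefficients, with all their derivatives, are $O(e^{-a\eta})$ as $\eta\to+\infty$ for every $a<2$. Primes denote derivatives in $\eta$, and parity refers to $\eta$. Define
$$P_sU=U''+fU'+(3-s)f'U+sf''\int_0^\eta U\,d\eta'.$$
Since $P_s$ is affine in $s$, the operator $P_{m+\partial_\tau}$ is well defined.

**Lemma 2.2.** *For every integer $m$ and every even $g\in\mathcal E$, the equation $P_{m+\partial_\tau}U=g$ has an even solution $U\in\mathcal E$.*

**Proof.** Let $Y$ be the Banach space of even continuous functions with norm $\sup e^{|\eta|}|g|$. Let $X$ be the space of even $C^2$ functions with the same weighted bound for $U,U',U''$.

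The operator $U\mapsto(U'+fU)'$ from $X$ to $Y$ has kernel spanned by $f'$. Its range is $\{g:\int_0^\infty g=0\}$, since for such $g$ a solution is
$$U(\eta)=f'(\eta)\int_0^\eta\frac1{f'(t)}\int_0^tg\,dt'\,dt.$$
It is therefore Fredholm of index zero. The operator $P_s$ differs from it by a compact operator, so it also has index zero.

We claim that $P_0$ is injective. By (2.1), the odd function $f''$ solves $P_0U=0$. If $U\in X$ were a nonzero solution, its Wronskian with $f''$ would be a nonzero multiple of $f'$. But this Wronskian is $O(e^{-3\eta})$, whereas $f'\sim8e^{-2\eta}$.

By the analytic Fredholm theorem, $P_s^{-1}$ is meromorphic in $s$. Write
$$P_{m+s}^{-1}=\sum_{j\ge-J}s^jR_j,\qquad J\ge0,$$
near $s=0$. Choose $\tilde g$, polynomial in $\tau$ with coefficients in $Y$, such that $\partial_\tau^J\tilde g=g$. The finite sum
$$U=\sum_{j\ge-J}R_j\partial_\tau^{j+J}\tilde g$$
solves the equation.

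Each coefficient $V$ of $U$ satisfies $V''+fV'=h$, where $h=O(e^{-a\eta})$ for all $a<2$. Integrating $(V'/f')'=h/f'$ gives the same decay for $V'$, and hence for $V$. Differentiating the equation gives it for all higher derivatives. ∎

Let $Z=\xi+i\eta=\rho e^{i\vartheta}$. Denote by $\mathcal H_m$ the span of the harmonic functions
$$\partial_s^l\big[\rho^s\sin s(\pi/6-\vartheta)\big]_{s=m},\qquad l=0,1,\dots$$
All of them are odd with respect to the ray $\vartheta=\pi/6$.

**Lemma 2.3.** *For every integer $m$ and every polynomial $a$, there is $H\in\mathcal H_m$ with $H(\xi,0)=\xi^ma(\ln\xi)$.*

**Proof.** The boundary values of the spanning functions are $\partial_s^l[\xi^s\sin(s\pi/6)]_{s=m}$. The sine has at most a simple zero at $m$. After division by $\xi^m$, these boundary values therefore include a polynomial in $\ln\xi$ of every degree. ∎

## 3. Plane Jets

In Sections 3 and 4 we write $(x,y)$ for $(x_1,x_2)$ and put $r=(x^2+y^2)^{1/2}$. To a stream function $\psi$ we associate
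$$v=(\psi_y,-\psi_x),\qquad N(\psi)=\Delta^2\psi-v\cdot\nabla\Delta\psi.$$
Then $N(\psi)$ is the curl of $v\cdot\nabla v-\Delta v$.

The substitution $x+iy=Z^3$ identifies the first quadrant with the sector $0\le\vartheta\le\pi/6$. In this sector, $N(\psi)=(81\rho^4)^{-1}\mathcal N(\psi)$, where
$$\mathcal N(\psi)=\Delta_Z\Theta-\psi_\eta\Theta_\xi+\psi_\xi\Theta_\eta,\qquad\Theta=\rho^{-4}\Delta_Z\psi. \tag{3.1}$$

**Proposition 3.1.** *There is $\psi\in C^\infty(\mathbb R^2)$, odd in $x$ and in $y$, with the following properties.*

*(i) $N(\psi)\in\mathcal S(\mathbb R^2)$, and $|\nabla^kv|\le c_k(1+r)^{-(1+2k)/3}$ for $k\ge0$.*

*(ii) Uniformly as $\rho\to\infty$ in the sector,*
$$\psi_\xi=f+o(1),\qquad\psi_\eta=\xi\,(f'+o(1))\qquad\text{if }\eta\le\ln^2\xi, \tag{3.2}$$
$$\psi_\xi=2+o(1),\qquad\psi_\eta=-2\sqrt3+o(1)\qquad\text{if }\eta\ge\ln^2\xi. \tag{3.3}$$

*(iii) $|e(v)|\ge c\,r^{-5/3}$ for all large $r$.*

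We first solve $\mathcal N(\psi)=0$ formally. Let $\mathcal A$ consist of the sums of an element of $\mathcal E$ and a polynomial in $(\eta,\tau)$. Denote the polynomial part of $F\in\mathcal A$ by $F^\sharp$. The map $F\mapsto F^\sharp$ respects products and derivatives.

We use formal series in descending powers of $\xi$ with coefficients in $\mathcal A$, where $\tau=\ln\xi$. Thus
$$\partial_\xi(\xi^mF)=\xi^{m-1}(m+\partial_\tau)F,$$
and $\rho^{-4}=\xi^{-4}(1+\eta^2/\xi^2)^{-2}$ is expanded by the binomial formula.

A function $H_i\in\mathcal H_{1-i}$ has a Taylor series at $\eta=0$ of the form $\sum_j\xi^{1-i-j}\eta^jh_{i,j}(\tau)$, with polynomials $h_{i,j}$. Set
$$Q_n=\sum_{i=0}^n\eta^{n-i}h_{i,n-i}(\tau).$$

**Lemma 3.2.** *There are odd functions $F_n\in\mathcal A$ and functions $H_n\in\mathcal H_{1-n}$, $n\ge0$, such that*
$$F_0=f,\qquad H_0=2\xi-2\sqrt3\,\eta,\qquad F_n^\sharp=Q_n,$$
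*and $\mathcal N\big(\sum_n\xi^{1-n}F_n\big)=0$ as a formal series.*

**Proof.** Substitution in (3.1) gives
$$\Theta=\sum_n\xi^{-3-n}\Theta_n,\qquad\mathcal N=\sum_n\xi^{-3-n}\mathcal N_n.$$
The coefficients $\Theta_n$ and $\mathcal N_n$ are odd and depend only on $F_0,\dots,F_n$. By (2.1), $\mathcal N_0=0$. Also, $H_0=4\rho\sin(\pi/6-\vartheta)$ belongs to $\mathcal H_1$, and $f^\sharp=2=Q_0$.

Let $n\ge1$ and $D=1-n+\partial_\tau$. The part of $\mathcal N_n$ containing $F_n$ is
$$F_n''''+fF_n'''+(4-D)f'F_n''+3f''F_n'+Df'''F_n=(P_DF_n')'. \tag{3.4}$$

Suppose that $F_j,H_j$ have been constructed for $j<n$. Then $Q_n-h_{n,0}$ is known. Choose an odd $\tilde F\in\mathcal A$ with $\tilde F^\sharp=Q_n-h_{n,0}$, and let $G$ be the value of $\mathcal N_n$ when $F_n=\tilde F$.

For $j\le n$, the coefficient of $\xi^{1-j}$ in $\Delta_Z\psi$ is
$$F_j''+(3-j+\partial_\tau)(2-j+\partial_\tau)F_{j-2},\qquad F_{-1}=F_{-2}=0.$$
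Its polynomial part is the corresponding coefficient of $\Delta_Z(H_0+\dots+H_{n-1})$, which is zero. Hence $\Theta_0,\dots,\Theta_n\in\mathcal E$. Every term of $\mathcal N$ contains a derivative of $\Theta$, so $G\in\mathcal E$.

Since $G$ is odd, $g=\int_\eta^\infty G\,d\eta'$ is an even element of $\mathcal E$. Let $U$ solve $P_DU=g$, as in Lemma 2.2, and put
$$F_n=\tilde F+\int_0^\eta U\,d\eta'.$$
By (3.4), $\mathcal N_n=0$. Finally, Lemma 2.3 supplies $H_n\in\mathcal H_{1-n}$ with $h_{n,0}=\int_0^\infty U\,d\eta$. Then $F_n^\sharp=Q_n$, which completes the induction. ∎

**Proof of Proposition 3.1.** Call a function *flat* if it and all its derivatives decay faster than every power of $\rho$. Fix a smooth function $\theta$ with $\theta(s)=0$ for $s\le1$ and $\theta(s)=1$ for $s\ge2$. Define
$$\psi^{in}=\sum_j\theta(\xi/L_j)\,\xi^{1-j}F_j(\eta,\ln\xi),\qquad|\eta|\le3\ln^2\xi,$$
$$\psi^{out}=\sum_j\theta(\rho/L_j)\,H_j,\qquad0\le\vartheta\le\pi/3.$$

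In these regions, every derivative of $\xi^{1-j}F_j$ is $O(\xi^{5/4-j})$, and $\partial^\alpha H_j=O(\rho^{5/4-j-|\alpha|})$. As in Borel's lemma, we can let $L_j$ increase so fast that, for all $n$ and $\alpha$,
$$\partial^\alpha\Big(\psi^{in}-\sum_{j\le n}\xi^{1-j}F_j\Big)=O(\xi^{1/2-n}),\qquad
\partial^\alpha\Big(\psi^{out}-\sum_{j\le n}H_j\Big)=O(\rho^{1/2-n-|\alpha|}). \tag{3.5}$$
By Lemma 3.2, $\mathcal N(\psi^{in})$ is flat. Since $\Delta_Z\psi^{out}$ is flat, so is $\mathcal N(\psi^{out})$.

For $0\le\eta\le3\ln^2\xi$, Taylor's formula and the identities $F_j^\sharp=Q_j$ give
$$\partial^\alpha\Big(\psi^{in}-\psi^{out}-\sum_{j\le n}\xi^{1-j}(F_j-F_j^\sharp)\Big)=O(\xi^{1/2-n}). \tag{3.6}$$
The functions $F_j-F_j^\sharp$ decay exponentially in $\eta$. Hence $\psi^{in}-\psi^{out}$ is flat for $\ln^2\xi\le\eta\le3\ln^2\xi$.

For large $\rho$ in the sector $0\le\vartheta\le\pi/6$, put
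$$\psi=\big(1-\theta(\eta/\ln^2\xi)\big)\psi^{in}+\theta(\eta/\ln^2\xi)\,\psi^{out}.$$
Then $\mathcal N(\psi)$ is flat. The function $\psi^{in}$ is odd across $\vartheta=0$, and $\psi^{out}$ is odd across $\vartheta=\pi/6$. Odd reflection in both axes therefore gives a smooth function outside a disc in the $(x,y)$-plane. We multiply it by a radial cut-off that vanishes on a larger disc and equals one near infinity.

Clearly $N(\psi)\in\mathcal S(\mathbb R^2)$. All derivatives of $\psi$ in $(\xi,\eta)$ are $O(\rho)$, and each differentiation in $(x,y)$ contributes a factor $O(\rho^{-2})$. This proves (i). Assertion (ii) follows from (3.5).

For (iii), the chain rule gives $|e(v)|=|T|/(9\sqrt2\,\rho^4)$, where
$$T=\psi_{\xi\xi}-\psi_{\eta\eta}-2i\psi_{\xi\eta}-\frac4Z(\psi_\xi-i\psi_\eta).$$
It suffices to show that $|T|\ge c/\rho$ for large $\rho$.

If $\eta\ge\ln^2\xi$, then (3.5) gives $T=-8(1+i\sqrt3)/Z+O(\rho^{-3/2})$. If $0\le\eta\le1$, it gives $\operatorname{Im}T=2f'+o(1)$. In the remaining range, (3.5) and (3.6) yield
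$$T=-\xi f''-\frac{8(1+i\sqrt3)}\xi+O\big(\xi^{1/16}e^{-7\eta/4}+\xi^{-3/2}\big).$$
For $1\le\eta\le\frac34\ln\xi$, the first term dominates, because $\xi|f''|\ge c\xi e^{-2\eta}\ge c\xi^{-1/2}$. For $\eta\ge\frac34\ln\xi$, the error is $O(\xi^{-5/4})$, so
$$\operatorname{Im}T=-\frac{8\sqrt3+o(1)}{\xi}.$$
This proves (iii). ∎

**Corollary 3.3.** *There are $\sigma\in\mathcal S(\mathbb R^2)$ and a smooth function $p$, bounded with all its derivatives, such that*
$$v\cdot\nabla v-\Delta v+\nabla p=(\sigma_x,-\sigma_y). \tag{3.7}$$

**Proof.** The Schwartz function $N(\psi)$ is odd in each variable. Hence
$$\sigma(x,y)=-\frac12\int_{-\infty}^x\int_{-\infty}^yN(\psi)\,dy'dx'$$
is a Schwartz function. The curl of $(\sigma_x,-\sigma_y)$ is $-2\sigma_{xy}=N(\psi)$, so (3.7) holds for some smooth $p$. By Proposition 3.1(i), all derivatives of $p$ are bounded and $|\nabla p|\le c(1+r)^{-4/3}$. Integration along rays shows that $p$ is bounded. ∎

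## 4. The Third Component of the Velocity

Let $M=-\Delta+v\cdot\nabla$, with $v$ from Proposition 3.1.

**Proposition 4.1.** *There is a smooth solution of $Mw=0$ in $\mathbb R^2$, bounded with all its derivatives, such that $w(x,y)\to\pm1$ as $y\to\pm\infty$ for every $x$. Moreover, $\nabla w$ vanishes nowhere.*

In the upper half-plane $\Pi$, put
$$\eta_+=\operatorname{Im}(x+iy)^{1/3},\qquad\eta_-(x,y)=\eta_+(-x,y),\qquad d=\min(\eta_+,\eta_-).$$
In the first quadrant, $d=\eta_+=\eta$ and $\eta_-=(\sqrt3\,\xi-\eta)/2$.

**Lemma 4.2.** *There are $K>0$ and a smooth solution of $Mw=0$ in $\mathbb R^2$, odd in $y$, such that*
$$\max\big(0,\,1-2e^{K-d}\big)\le w\le1\qquad\text{in }\Pi. \tag{4.1}$$

**Proof.** In the first quadrant,
$$9\rho^4M=-\Delta_Z+\psi_\eta\partial_\xi-\psi_\xi\partial_\eta. \tag{4.2}$$
For $h=e^{-\eta_+}+e^{-\eta_-}$, this gives
$$9\rho^4Mh=(\psi_\xi-1)e^{-\eta}+\Big(-1-\frac{\sqrt3}2\psi_\eta-\frac12\psi_\xi\Big)e^{-\eta_-}.$$

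Let $\rho$ be large. If $\eta\ge\ln^2\xi$, both coefficients are $1+o(1)$ by (3.3). If $1\le\eta\le\ln^2\xi$, the first coefficient exceeds $1/2$ by (3.2), since $2\tanh1>3/2$. In that range, the second term is $O(\xi e^{-\xi/2})=o(e^{-\eta})$. By symmetry in $x$, there is therefore $K\ge1$ such that $Mh>0$ on $\{d\ge K\}$.

Since $e^Kh>1$ on $\{d\le K\}$, the function
$$\underline w=\max(0,1-e^Kh)$$
is a weak subsolution in $\Pi$ and vanishes near $y=0$. Solve $Mw_R=0$ in $\Pi\cap\{r<R\}$ with boundary values $\underline w$. By the maximum principle, $\underline w\le w_R\le1$.

The component $v_1$ is even in $y$, and $v_2$ is odd in $y$. Thus the odd extension of $w_R$ solves the equation in the whole disc. Interior estimates allow us to pass to a limit along a sequence $R\to\infty$. The limit satisfies (4.1), because $h\le2e^{-d}$. ∎

**Lemma 4.3.** *For $0<\gamma<1$, the set $\{w>\gamma\}$ is connected.*

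**Proof.** This set lies in $\Pi$. By (4.1), it contains the connected set $\{d>K_1\}$ for some $K_1$. Suppose that it has another component $\Omega$. Then $\Omega\subset\{0<d\le K_1\}$ and $w=\gamma$ on $\partial\Omega$.

In the half-strip $0\le\eta\le K_1$, $\xi\ge\xi_1$, consider
$$g=\ln\xi+K_1^2-\eta^2.$$
If $\xi_1$ is large, then $g>0$, and (3.2) and (4.2) give
$$9\rho^4Mg=2+f'+2\eta f+o(1)>0.$$

Since $g\to\infty$ as $\xi\to\infty$, the maximum principle applies to $w-\delta g$ in the part of $\Omega$ lying in this half-strip. Letting $\delta\to0$, we find that $w$ is bounded there by the larger of $\gamma$ and its supremum over $\Omega\cap\{\xi=\xi_1\}$. The same argument applies in the second quadrant.

Consequently, $w$ attains its supremum over $\Omega$ at a point of $\Omega$. The strong maximum principle makes $w$ constant in $\Omega$, contrary to its boundary values. ∎

**Proof of Proposition 4.1.** Take $w$ from Lemma 4.2. Its limits follow from (4.1) and oddness. Its derivatives are bounded by interior estimates. The strong maximum principle gives $0<w<1$ in $\Pi$, and Hopf's lemma gives $w_y>0$ on $y=0$.

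Suppose that $\nabla w(z_0)=0$ at some $z_0\in\Pi$, and put $\gamma=w(z_0)$. We use the Hartman–Wintner theorem [9]: near a critical point of a nonconstant solution of $Mw=0$, the level set consists of $k\ge2$ arcs crossing transversally, and $w-\gamma$ alternates in sign in the $2k$ sectors between them.

By Lemma 4.3, two different positive sectors can be joined within $\{w>\gamma\}$. This produces a Jordan curve through $z_0$ on which $w\ge\gamma$ and whose interior contains part of a negative sector. That contradicts the minimum principle. By oddness, there are no critical points in the lower half-plane either. ∎

## 5. Proof of Theorem 1.2

For $W>0$, define the following fields, all independent of $x_3$:
$$u^W=(v_1,v_2,Ww),\qquad\Sigma=\operatorname{diag}(\sigma,-\sigma,0),\qquad E=e(u^W).$$
Corollary 3.3 and Proposition 4.1 show that
$$u^W\cdot\nabla u^W-\Delta u^W+\nabla p=\operatorname{div}\Sigma,\qquad\operatorname{div}u^W=0. \tag{5.1}$$
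Neither $p$ nor $\Sigma$ depends on $W$. On the other hand,
$$|E|^2=|e(v)|^2+\tfrac12W^2|\nabla w|^2>0. \tag{5.2}$$

For $a\in\mathbb S$, set
$$B^Wa=\frac{(E:a)\Sigma+(\Sigma:a)E}{2|E|^2}-\frac{(\Sigma:E)(E:a)E}{2|E|^4}.$$
This is a symmetric linear map of $\mathbb S$, and
$$2B^WE=\Sigma,\qquad\|B^W\|\le\frac{3|\Sigma|}{2|E|}. \tag{5.3}$$
By (5.1) and (5.3), the pair $u^W,p$ solves (1.2) with $B=B^W$.

For fixed $W$, all derivatives of $E$ are bounded. By (5.2) and Proposition 3.1(iii), $|E|\ge c(1+r)^{-5/3}$ throughout the plane. Since $\sigma\in\mathcal S(\mathbb R^2)$, the entries of $B^W$ are Schwartz functions.

It remains to make $B^W$ small. Proposition 3.1(iii) allows us to choose $R$, independently of $W$, so that
$$\|B^W\|\le c\,r^{5/3}|\sigma|<\varepsilon/2\qquad\text{for }r\ge R.$$
On the disc $r\le R$, the function $|\nabla w|$ has a positive minimum. There,
$$\|B^W\|\le\frac{c\sup|\sigma|}{W\min_{r\le R}|\nabla w|}<\varepsilon/2$$
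once $W$ is large. For such $W$, the field $B^W$ is a localized $\varepsilon$-perturbation.

Finally, put
$$u(x)=W^{-1}u^W(x/W),\qquad B(x')=B^W(x'/W),$$
and replace $p$ by $W^{-2}p(x'/W)$. This scaling preserves (1.2) and Definition 1.1. The bounds and limits in the theorem follow from Proposition 3.1(i), Corollary 3.3 and Proposition 4.1. ∎

**Remark 5.1.** The stress $\Sigma$ is the only obstruction to taking $B=0$. The theory of vortex–wave interaction [8], [17] suggests that a neutral wave on the shear $Ww$, periodic in $x_3$, could supply a localized stress with the same effect. This would give a counterexample for (1.1) itself. It is a heuristic, and we have not proved it.

The maximum principles and elliptic estimates used above can be found in [5], and the analytic Fredholm theorem in [12].
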